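\documentclass[10pt,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ave}[1]{\left\langle #1 \right\rangle}
\newcommand{\dd}{{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Lifetime and universal nonlinear crossover of the non-diagonalizable
susceptibility in the Hamiltonian mean-field model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linearized Vlasov equation predicts a non-diagonalizable susceptibility
tensor for homogeneous states of the Hamiltonian mean-field model whose momentum
distribution has a nonzero slope at the origin. We treat the same problem for the
full Vlasov equation. For every smooth, rapidly decreasing, stable distribution
we prove that the linear response to a constant field $h$ has an error
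$O(h^{3}t^{4})$, and that a nonzero slope makes its lifetime exactly of order
$h^{-1/2}$. Up to any multiple of this time, the rescaled response converges as
$h\to0$ to a universal function, which depends on the distribution only through
the phase of the static dispersion function. This function exists for all times,
leaves the linear level by an explicit quartic law, and obeys an exact sum rule.
The nonlinear susceptibility stays bounded as the stability threshold is
approached. For weak asymmetry we prove that its time-averaged off-diagonal
element dies out after trapping.
\end{abstract}
\maketitle

\section{Introduction}

Systems with long-range interactions spend very long times in quasistationary
states, which are stable stationary solutions of the Vlasov equation \cite{CDR}.
A measurement on such a system probes the response of one of these states rather
than that of thermal equilibrium. The usual testing ground is the Hamiltonian
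mean-field (HMF) model \cite{IK,AR}, for which linear \cite{PGNR,OY12} and
nonlinear \cite{OY14} response theories have been built. The nonlinear theory
assumes a distribution that is even in the momentum.

Yamaguchi \cite{Y15} studied asymmetric distributions at the linear level. When
the slope at zero momentum does not vanish, he found a magnetization with a
component perpendicular to the field. The susceptibility tensor then cannot be
diagonalized, and it is finite at the stability threshold. He also noted that the
predicted state cannot be stationary, conjectured that nonlinear effects similar
to trapping destroy it, and left its lifetime as an open problem.

Two questions follow. For how long does the Vlasov equation keep this tensor?
What replaces it? We prove that it lasts for a time of order $h^{-1/2}$, where
$h$ is the field strength. On that time scale it is replaced by a universal
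function of $t\sqrt h$ (Theorem~\ref{th:cross}), whose initial value is the
tensor of Ref.~\cite{Y15}. The result holds for any number of trapping times and
any degree of asymmetry.

The underlying physics is classical. The trapping time, and the extinction of
Landau damping in a wave of fixed amplitude, are due to O'Neil \cite{ONeil}.
Limit equations of the type obtained here have been derived by formal asymptotics
for forced Rossby waves \cite{Stewartson,WW} and, as the single-wave model, near
marginal stability \cite{OWM,BMT}. Their cubic truncations appear in
Refs.~\cite{Hickernell,BBP}, and our sum rule is an analog of the absorptivity
relation of Killworth and McIntyre \cite{KM}. Rigorous results for the HMF model
include nonlinear Landau damping near homogeneous states \cite{FR}, nonlinear
dynamics for long finite times near certain inhomogeneous states \cite{FRS}, and
linear stability of small inhomogeneous states, resolved at the trapping scale
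\cite{BGHP}. These works have no external field and do not follow the formation
of a trapped region. To our knowledge, the convergence of the self-consistent
dynamics to a trapping equation, the global solvability of that equation, and the
late-time estimates below are new.

Section~\ref{sec:model} derives an exact response formula.
Section~\ref{sec:cross} obtains the lifetime and the crossover from it.
Section~\ref{sec:late} uses a momentum balance to prove global existence and to
study late times. Section~\ref{sec:summary} lists what remains open, and three
appendices contain the technical derivations.

\section{The model and an exact response formula}
\label{sec:model}

\subsection{The model}

We write the magnetization as $M=M_x+iM_y=\iint e^{iq}f\,\dd q\,\dd p$ and apply
the field $(h,0)$, $0<h\le1$, for $t>0$. The total field is $Z=M+h$. A complex
field $u(t)$ exerts the force
\begin{equation}
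F_u(t,q)=-\Im\big(\overline{u(t)}\,e^{iq}\big),
\end{equation}
and the Vlasov equation is
\begin{equation}
\partial_tf+p\,\partial_qf+F_Z\,\partial_pf=0,\qquad f(0,q,p)=g(p)/2\pi .
\label{eq:vlasov}
\end{equation}
It has a unique global solution \cite{BH,Dob}. Throughout, $g$ is a probability
density in the Schwartz class. Nothing is assumed about its mean or its number
of peaks.

By rotational symmetry, a complex susceptibility $\chi=M/h$ stands for the tensor
with $\chi_{xx}=\chi_{yy}=\Re\chi$ and $\chi_{yx}=-\chi_{xy}=\Im\chi$. This tensor
is diagonalizable over the reals if and only if $\Im\chi=0$.

The dispersion function
\begin{equation}
D(\omega)=1+\frac12\int\frac{g'(p)}{p-\omega}\,\dd p,\qquad \Im\omega>0,
\end{equation}
extends smoothly to the real axis. We call $g$ \emph{stable} if $D$ has no zero
in $\Im\omega\ge0$. We call it \emph{marginal} if the only zero there is a simple
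real zero $\eta\ne0$, as at the thresholds of the skew-normal family of
Ref.~\cite{Y15}. Since $\Im D(0)=\pi g'(0)/2$, we may set
\begin{equation}
D(0)=D_0e^{i\varphi},\quad D_0>0,\qquad
\kappa=\frac{g'(0)}{D_0}=\frac2\pi\sin\varphi .
\end{equation}
In this notation the tensor of Ref.~\cite{Y15} is
\begin{equation}
\chi_{\rm lin}=e^{i\varphi}/D_0-1 .
\label{eq:chilin}
\end{equation}

\subsection{Response formula}

For a continuous field $u$, let $Q(r)$ and $V(r)=Q'(r)$ be the orbit
\begin{equation}
Q''=F_u(r,Q),\qquad Q(s)=q,\quad V(s)=v ,
\label{eq:orbit}
\end{equation}
and let $\ave{\cdot}$ be the average over $q$. The flow preserves area. Since $f$
is constant along the orbits of $Z$, the difference $2\pi f-g$ changes along them
at the rate $-g'F_Z$. Integrating it against $e^{iq}$, and labeling the
contribution of time $s$ by the phase-space point at that time, we obtain
\begin{equation}
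Z(t)=h-\int_0^t\dd s\int\dd v\,g'(v)\ave{F_Z(s,q)\,e^{iQ(t)}}.
\label{eq:exact}
\end{equation}
This Lagrangian form is familiar from the theory of Landau damping \cite{HNR}.

Let $\alpha(r)=q+v(r-s)$ be the free orbit, and define $S_u$ by
\begin{equation}
e^{iQ(t)}=e^{i\alpha(t)}\big[1+i\delta^{(1)}_u(t)\big]+S_u,\qquad
\delta^{(1)}_u(t)=\int_s^t(t-r)F_u(r,\alpha(r))\,\dd r .
\label{eq:split}
\end{equation}
The contribution of $\delta^{(1)}$ to \eqref{eq:exact} is odd under $q\to q+\pi$
and vanishes. Also $-\ave{F_u e^{iq}}=iu/2$. Therefore
\begin{equation}
Z=h+K*Z+N_{g'}[Z],\qquad K(t)=\frac i2\int g'(v)e^{ivt}\dd v ,
\label{eq:volterra}
\end{equation}
where $*$ is the convolution over $[0,t]$ and, for a bounded weight $\psi$,
\begin{equation}
N_\psi[u](t)=-\int_0^t\dd s\int\dd v\,\psi(v)\ave{F_u(s,q)\,S_u}.
\label{eq:N}
\end{equation}
We write $N$ for $N_\psi$ with $\psi\equiv1$.

\subsection{The linear part}

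For $\Im\omega\le0$, the transform $\hat K(\omega)=\int_0^\infty Ke^{-i\omega t}\dd t$
satisfies $1-\hat K(\omega)=\overline{D(\bar\omega)}$. It is smooth, and both
$\hat K$ and $\hat K'$ are $O(1/|\omega|)$. The equation $Z=w+K*Z$ is solved by
$Z=w+R*w$, where $\hat R=\hat K/(1-\hat K)$.

Subtract from $\hat R$ its pole $a/[i(\omega-\eta)]$, with $a=0$ in the stable
case. The remainder is holomorphic in the lower half plane, smooth up to the real
axis, and $O(1/|\omega|)$ together with its derivative. By the Paley--Wiener and
Plancherel theorems it is the transform of a function $R_0$ with
$(1+t)R_0\in L^2(0,\infty)$. Hence
\begin{equation}
R(t)=ae^{i\eta t}+R_0(t),\qquad R_0\in L^1(0,\infty).
\label{eq:R}
\end{equation}
The linear response is $M_{\rm lin}(t)=h\int_0^tR$. The ratio $M_{\rm lin}/h$
tends to $\chi_{\rm lin}$ in the stable case. In the marginal case it oscillates
around $\chi_{\rm lin}$ with asymptotic amplitude $|a/\eta|$.

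\subsection{The nonlinear part}

We need to control \eqref{eq:N} for weights that do not decay. For $I=[s,t]$ and
$L=t-s$, let $\|\cdot\|_I$ be the norm of $L^2(I)$, and put
\begin{equation}
b_u(r,v)=\int_s^r\overline{u(r')}\,e^{iv(r'-s)}\dd r',\qquad
w_u(v)=L^{1/2}\|b_u(\cdot,v)\|_I .
\end{equation}
Plancherel's theorem gives
\begin{equation}
\int|b_u(r,v)|^2\dd v\le2\pi\|u\|_I^2,\qquad
\int w_u^2\,\dd v\le2\pi L^2\|u\|_I^2 .
\label{eq:planch}
\end{equation}

\begin{lemma}\label{lem:orbit}
Let $u,\tilde u$ be continuous, with $L^{3/2}\|u\|_I\le A$ and
$L^{3/2}\|\tilde u\|_I\le A$. With $C$ depending only on $A$,
\begin{equation}
|Q(t)-\alpha(t)|\le Cw_u,\qquad |S_u|\le Cw_u^2,\qquad
\int\ave{(V(t)-v)^2}\dd v\le C\|u\|_I^2 .
\label{eq:orbitbounds}
\end{equation}
For $I=[0,t]$ we also have
\begin{equation}
\big|N_\psi[u](t)-N_\psi[\tilde u](t)\big|\le
C\sup|\psi|\;t^{5/2}\big(\|u\|_I+\|\tilde u\|_I\big)^2\|u-\tilde u\|_I .
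\label{eq:lip}
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:orbit}. The function $w_u$ increases with $t$,
so its value at $t=T$ gives an integrable majorant in \eqref{eq:N} for all
$t\le T$. In particular $N_\psi[u]$ is continuous, and it vanishes at $t=0$.
Taking $\tilde u=0$ in \eqref{eq:lip} gives
\begin{equation}
|N_\psi[u](t)|\le C\sup|\psi|\;t^{5/2}\|u\|_I^3
\le C\sup|\psi|\;t^4\sup_I|u|^3 .
\label{eq:cubic}
\end{equation}

\section{Lifetime and universal crossover}
\label{sec:cross}

\subsection{Validity of the linear response}

\begin{theorem}\label{th:lin}
There are constants $c,C>0$, depending only on $g$, such that
\begin{align}
|M(t)-M_{\rm lin}(t)|&\le Ch^3t^4
&&\text{for } t\le ch^{-1/2},\text{ if $g$ is stable},\\
|M(t)-M_{\rm lin}(t)|&\le Ch^3t^4(1+t)
&&\text{for } t\le ch^{-2/5},\text{ if $g$ is marginal}.
\end{align}
\end{theorem}

\begin{proof}
By \eqref{eq:volterra}, $M-M_{\rm lin}=N_{g'}[Z]+R*N_{g'}[Z]$. Put
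$B=2+\sup|M_{\rm lin}|/h$, which is finite and independent of $h$. As long as
$|Z|\le Bh$ on $[0,t]$ and $Bht^2\le1$, Eq.~\eqref{eq:cubic} gives
\[
|M(t)-M_{\rm lin}(t)|\le Ch^3t^4\Big(1+\int_0^t|R|\Big).
\]
By \eqref{eq:R} the last factor is bounded in the stable case and is $O(1+t)$ in
the marginal case. For small $c$ the right side is below $h/2$ on the stated
intervals. Then $|Z|<Bh$, and the assumption persists by continuity.
\end{proof}

Both findings of Ref.~\cite{Y15} therefore hold for the full equation on time
intervals that grow without bound as $h\to0$. This includes the finiteness of
the response exactly at the threshold.

\subsection{The crossover equation}

Introduce the trapping frequency and the slow time,
\begin{equation}
\epsilon=\sqrt{h/D_0},\qquad \tau=\epsilon t .
\end{equation}
Our main result is the following.

\begin{theorem}\label{th:cross}
(a) For every $\varphi$, the equation
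\begin{equation}
u(\tau)=e^{i\varphi}\Big(1+\frac2\pi\sin\varphi\;N[u](\tau)\Big)
\label{eq:cross}
\end{equation}
has a unique continuous solution $u_\varphi$ on $[0,\infty)$. On each interval
$[0,T]$ it is bounded by a constant $C_T$ independent of $\varphi$.

(b) If $g$ is stable, then for every $T>0$
\begin{equation}
\lim_{h\to0}\ \sup_{0\le t\le T/\epsilon}
\left|\frac{M(t)-M_{\rm lin}(t)}{h}
-\frac{u_\varphi(\epsilon t)-e^{i\varphi}}{D_0}\right|=0 .
\label{eq:conv}
\end{equation}
In particular, for every $\tau>0$,
\begin{equation}
\chi(\tau):=\lim_{h\to0}\frac{M(\tau/\epsilon)}{h}=\frac{u_\varphi(\tau)}{D_0}-1 .
\label{eq:chitau}
\end{equation}
\end{theorem}

Part (a) is proved in Sec.~\ref{sec:global}, independently of part (b).

\begin{proof}[Proof of (b)]
Write $u=u_\varphi$ and $Z(t)=\epsilon^2u_\epsilon(\epsilon t)$. Rescaling time
and momentum in \eqref{eq:orbit} gives
\[
N_{g'}[Z](t)=\epsilon^2N_{\psi_\epsilon}[u_\epsilon](\epsilon t),\qquad
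\psi_\epsilon(v)=g'(\epsilon v).
\]
Let $\mathcal R_\epsilon w=w+\epsilon^{-1}R(\cdot/\epsilon)*w$. In the supremum
norm this operator is bounded by $1+\int_0^\infty|R|$. Since
$1+\int_0^\infty R=e^{i\varphi}/D_0$, Eq.~\eqref{eq:volterra} becomes
\[
u_\epsilon=e^{i\varphi}+r_\epsilon+\mathcal R_\epsilon N_{\psi_\epsilon}[u_\epsilon],
\qquad r_\epsilon(\tau)=-D_0\int_{\tau/\epsilon}^\infty R .
\]
The quantity in \eqref{eq:conv} is $|e_\epsilon|/D_0$, where
$e_\epsilon=u_\epsilon-u-r_\epsilon$. Subtracting \eqref{eq:cross} and using
$\kappa=g'(0)/D_0$, we find
\[
e_\epsilon=\mathcal R_\epsilon\big(N_{\psi_\epsilon}[u_\epsilon]-N_{\psi_\epsilon}[u]\big)
+\mathcal R_\epsilon N_{\psi_\epsilon-g'(0)}[u]
+g'(0)\Big(\mathcal R_\epsilon-\frac{e^{i\varphi}}{D_0}\Big)N[u].
\]

The second term tends to zero uniformly on $[0,T]$. Indeed,
$\psi_\epsilon\to g'(0)$ pointwise and boundedly, and $|S_u|$ has an integrable
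majorant independent of $\tau$. The third term also tends to zero uniformly,
because $R\in L^1$ and $N[u]$, extended by zero to $\tau<0$, is uniformly
continuous on $(-\infty,T]$.

For the first term, note that $\|r_\epsilon\|_{[0,T]}\to0$ by dominated
convergence. As long as $\|e_\epsilon\|_{[0,\tau]}\le1$, Eq.~\eqref{eq:lip} then
yields
\[
|e_\epsilon(\tau)|\le o(1)+C\|e_\epsilon\|_{[0,\tau]},
\]
with $C$ and $o(1)$ independent of $\tau\le T$. Gronwall's inequality applied to
$|e_\epsilon|^2$ gives $\sup|e_\epsilon|=o(1)$. For small $\epsilon$ the
assumption $\|e_\epsilon\|_{[0,\tau]}\le1$ therefore persists up to $T$.
\end{proof}

Equation~\eqref{eq:cross} contains no trace of $g$ other than $\varphi$, and
$\chi(0^+)=\chi_{\rm lin}$. Since $D_0\ge\pi|g'(0)|/2$, we have
\begin{equation}
|\chi(\tau)+1|\le\frac{2C_T}{\pi|g'(0)|},\qquad 0<\tau\le T .
\end{equation}
This bound does not involve the distance to the stability threshold. The absence
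of divergence thus extends to the nonlinear regime, when $h\to0$ is taken first.

\subsection{Departure from the linear level}

\begin{proposition}\label{prop:quartic}
As $\tau\to0$, uniformly in $\varphi$,
\begin{equation}
u_\varphi(\tau)=e^{i\varphi}-\frac{i}{192}\,e^{2i\varphi}\sin\varphi\;\tau^4\,[1+o(1)] .
\label{eq:quartic}
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:quartic}. If $g'(0)\ne0$, then
$\chi(\tau)\ne\chi_{\rm lin}$ for all small $\tau>0$. Together with
Theorem~\ref{th:lin}, this shows that \emph{the lifetime of the linear response
is exactly of order $h^{-1/2}$}, and that the error $h^3t^4$ is optimal. If
$g'(0)=0$, then $u_\varphi$ is constant, and the linear response survives for
every multiple of $h^{-1/2}$.

The imaginary part of \eqref{eq:quartic} reads
\begin{equation}
\chi_{yx}(\tau)=\chi_{yx}(0^+)\Big[1-\frac{\cos2\varphi}{192}\,\tau^4+o(\tau^4)\Big].
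\label{eq:offdiag}
\end{equation}
The off-diagonal response initially weakens if $|\Im D(0)|<|\Re D(0)|$, but it
initially \emph{grows} if $|\Im D(0)|>|\Re D(0)|$.

Both cases occur among the skew-normal examples of Ref.~\cite{Y15}. The values
listed there give $1+\chi_{\rm lin}=3.972-2.344i$ at skewness $1.2$ and
$1+\chi_{\rm lin}=1.2353-4.042i$ at skewness $1.6$. Thus
$\varphi\simeq-31^\circ$ and $-73^\circ$, so that $|M_y|$ should first decrease
in the former case and first increase in the latter. For the field $h=10^{-5}$
used there, $1/\epsilon\simeq150$ in both cases. The factor $\tau^4/192$ is then
below $0.02$ in the averaging window $t\le200$, which is consistent with the
reported agreement with the linear theory. The lifetime in those simulations grew
with the grid size. Our results show that, for small fixed $h$, this growth must
stop at a time of order $1/\epsilon$.

\section{Momentum balance and late times}
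\label{sec:late}

\subsection{Sum rule}

For a continuous field $u$, let $\theta(\tau,q,v)$ be the initial momentum of the
orbit that is at $(q,v)$ at time $\tau$, minus $v$. It satisfies
\begin{equation}
(\partial_\tau+v\partial_q+F_u\partial_v)\theta=-F_u,\qquad\theta(0)=0 .
\label{eq:theta}
\end{equation}
For functions on phase space we write $\|\theta\|^2=\int\ave{\theta^2}\dd v$.
By area preservation and \eqref{eq:orbitbounds}, $\|\theta(\tau)\|$ is bounded on
bounded intervals. Define
\begin{equation}
m=\frac{i\pi}2u+N[u].
\end{equation}
Appendix~\ref{app:balance} shows that $m$ is the principal value of
$\int\ave{e^{iq}\theta}\dd v$, the magnetization of the resonant layer, and
proves the following lemma.

\begin{lemma}\label{lem:balance}
Let $u$ be continuous on $[0,T]$.

(a) If $I=[s_0,s_0+L]\subset[0,T]$ and $L^{3/2}\|u\|_I\le1$, then, with an
absolute constant $C$,
\begin{equation}
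\|N[u]\|_I\le C\big(\|\theta(s_0)\|+L^3\|u\|_I^3\big).
\label{eq:restart}
\end{equation}

(b) Let $J(q,v)$ be smooth, odd in $v$, and conserved by the orbits of a constant
field $u_*$. Assume that $\|J-v\|$ and $\|\partial_vJ-1\|$ are finite. Put
$\vartheta=\theta+v-J$ and $\zeta=u-u_*$. Then $\|\vartheta\|^2$ is absolutely
continuous, and almost everywhere
\begin{equation}
\Big|\frac12\frac{\dd}{\dd\tau}\|\vartheta\|^2-\Im(\bar\zeta m)\Big|
\le|\zeta|\,\|\partial_vJ-1\|\,\|\vartheta\| .
\label{eq:balance}
\end{equation}
\end{lemma}

Now let $u$ solve \eqref{eq:cross} on $[0,T]$. That equation is equivalent to
$u\cos\varphi=1+\kappa m$. Therefore, for any constant $u_*$,
\begin{equation}
\kappa\Im(\bar\zeta m)=\Im\big[\bar\zeta\,(u_*\cos\varphi-1)\big].
\label{eq:cancel}
\end{equation}
The choice $u_*=0$, $J=v$ in \eqref{eq:balance} and \eqref{eq:cancel} gives the
sum rule
\begin{equation}
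\int_0^\tau\Im u\,\dd s=\frac{\sin\varphi}{\pi}\,\|\theta(\tau)\|^2 .
\label{eq:sum}
\end{equation}
The accumulated off-diagonal response thus measures the squared momentum
displacement of the resonant particles. It never takes the sign opposite to
$g'(0)$, however strong the asymmetry.

\subsection{Global existence}
\label{sec:global}

We now prove Theorem~\ref{th:cross}(a). If $\sin\varphi=0$ the solution is
constant, so assume $\sin\varphi\ne0$.

\emph{Continuation.} Suppose that a solution is given on $[0,T]$, $T\ge0$, with
$\|u\|_{[0,T]}\le U$. Consider its continuous extensions to $[T,T+\ell]$ that are
bounded there by $B$, where $\ell\le1$ and $\ell^{1/2}B\le1$. Their $L^2$ norms
are at most $U+1$. By the first bound in \eqref{eq:cubic}, the right side of
\eqref{eq:cross} maps this set into itself for a suitable $B=B(T,U)$. By
\eqref{eq:lip} it is a contraction for small $\ell=\ell(T,U)$. Hence the solution
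is unique, and it continues as long as its $L^2$ norm is finite. That norm also
bounds $\sup|u|$, through \eqref{eq:cubic}.

\emph{One step.} Fix $s_0$ and $E\ge1+\|\theta(s_0)\|^2$, and put
$L_*=c_0E^{-1/3}$ with a small absolute constant $c_0$. Let $I=[s_0,s_0+L]$,
$L\le L_*$, lie in the interval of existence, and set $X=L^{3/2}\|u\|_I$. While
$X\le1$, Eqs.~\eqref{eq:cross} and \eqref{eq:restart} give
\[
\|u\|_I\le L^{1/2}+CE^{1/2}+CX^2\|u\|_I,\qquad\text{hence}\qquad
X\le Cc_0^{3/2}+CX^3 .
\]
Since $X$ is continuous in $L$ and starts at zero, it stays below $2Cc_0^{3/2}$.
The last term of the first inequality can then be absorbed, and
\begin{equation}
\|u\|_I+\|N[u]\|_I\le CE^{1/2}.
\label{eq:step}
\end{equation}

\emph{Iteration.} Equation~\eqref{eq:cross} implies
$|\Im u|\le|\sin\varphi|\,(1+|N[u]|)$. By \eqref{eq:sum} and \eqref{eq:step}, the
increase of $\|\theta\|^2$ on $I$ is at most
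\[
\pi\int_I(1+|N[u]|)\le CL_*^{1/2}E^{1/2}=C'L_*E^{2/3}.
\]
Take $E=1+\|\theta(s_0)\|^2$ at the start of each step. By concavity,
$(1+\|\theta\|^2)^{1/3}$ grows by at most $C'L_*/3$ in a step of length
$L_*\le c_0$. Summing the steps gives
\begin{equation}
\|\theta(\tau)\|^2\le C(1+\tau)^3 ,
\end{equation}
with $C$ independent of $\varphi$. The steps that start before time $T$ therefore
have length at least $c/(1+T)$. A bounded number of them covers $[0,T]$, and
\eqref{eq:step} bounds $\|u\|_{[0,T]}$ uniformly in $\varphi$. This completes the
proof. \qed

\subsection{Fate of the off-diagonal response}

\begin{theorem}\label{th:late}
Let $\sin\varphi\ne0$ and $u=u_\varphi$.

(a) For every non-real constant $u_*$,
\begin{equation}
\liminf_{\tau\to\infty}\ \tau^{-1/2}\int_0^\tau|u-u_*|\,\dd s>0 .
\end{equation}
In particular $u-u_*\notin L^2(0,\infty)$.

(b) There are absolute constants $c,C>0$ such that, for $|\varphi|\le c$ and
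$0<\tau\le c/|\varphi|$,
\begin{equation}
0\le\frac1\tau\int_0^\tau\frac{\chi_{yx}(s)}{\chi_{yx}(0^+)}\,\dd s\le\frac C\tau .
\label{eq:decay}
\end{equation}
\end{theorem}

\begin{proof}
Let $H=v^2/2-\Re(\bar u_*e^{iq})$, and fix a smooth function $j$ that is $0$ on
$(-\infty,1]$ and $1$ on $[2,\infty)$. Put
\[
J=\operatorname{sgn}(v)\,\sqrt{2H}\;j(H-|u_*|),
\]
understood as zero where $j$ vanishes. This function is smooth, odd in $v$, and
conserved, because it is supported on passing orbits. At large $|v|$ we have
$J-v=O(|v|^{-1})$ and $\partial_vJ-1=O(v^{-2})$. So Lemma~\ref{lem:balance}(b)
applies.

By \eqref{eq:balance} and \eqref{eq:cancel}, the derivative of
$(1+\|\vartheta\|^2)^{1/2}$ is at most a constant times $|\zeta|$. Hence
\begin{equation}
\|\theta(\tau)\|\le C_1\big(1+\Delta(\tau)\big),\qquad
\Delta(\tau)=\int_0^\tau|\zeta|\,\dd s .
\label{eq:Delta}
\end{equation}

(a) The sum rule gives $\tau|\Im u_*|\le\Delta+C_1^2(1+\Delta)^2/\pi$, which is
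the first claim. If $\zeta$ were square integrable, the Cauchy--Schwarz
inequality on its tail would give $\Delta=o(\tau^{1/2})$.

(b) Choose $u_*=1/\cos\varphi\in[1,2]$. The right side of \eqref{eq:cancel} then
vanishes, so $C_1$ in \eqref{eq:Delta} is an absolute constant. Moreover
$\zeta=\kappa m/\cos\varphi$. As long as $\|\theta\|\le2C_1$, we can apply
\eqref{eq:step} with $E=1+4C_1^2$ on consecutive intervals of a fixed length.
This gives $\Delta(\tau)\le C_2|\varphi|(1+\tau)$. For $|\varphi|\le c$ and
$\tau\le c/|\varphi|$ the right side is at most $2cC_2$, which is less than $1$
for small $c$. By \eqref{eq:Delta} and continuity, $\|\theta\|<2C_1$ on this whole
interval. Since $\chi_{yx}(s)/\chi_{yx}(0^+)=\Im u(s)/\sin\varphi$, the sum rule
gives \eqref{eq:decay}.
\end{proof}

Part (a) holds for any asymmetry. It shows that the response cannot settle, with
a square-integrable transient, on $\chi_{\rm lin}$ or on any other
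non-diagonalizable tensor. Part (b) confirms the trapping scenario conjectured in
Ref.~\cite{Y15} for weak asymmetry, such as small skewness. At $\tau=c/|\varphi|$
only a fraction $O(|\varphi|)$ of the linear off-diagonal response is left in the
time average. This is the extinction found by O'Neil \cite{ONeil} for a
prescribed wave, here with the self-consistent field included.

For comparison, the opposite order of limits is elementary. The total momentum
$P=\iint pf\,\dd q\,\dd p$ obeys $\dot P=-hM_y$. It is bounded, because the
kinetic energy minus $|M|^2/2+hM_x$ is conserved and $|M|\le1$. Hence the
infinite-time average of $M_y$ is zero for every fixed $h>0$.

\section{Summary and discussions}
\label{sec:summary}

The non-diagonalizable tensor \eqref{eq:chilin} is the initial value of a
universal nonlinear susceptibility $\chi(\tau)$, with $\tau=t\sqrt{h/|D(0)|}$. We
proved that the Vlasov response converges to this susceptibility on every finite
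range of $\tau$, and that its shape depends only on $\arg D(0)$. It follows that
the linear tensor has a lifetime of order $h^{-1/2}$. The nonlinear
susceptibility has no divergence as the stability threshold is approached, and
for weak asymmetry its averaged off-diagonal part decays after trapping.

We did not assume a zero mean momentum. A Galilean shift therefore extends the
results to a rotating field $he^{i\omega_0t}$, with $D(0)$ replaced by
$D(\omega_0)$.

Several points are not settled. We do not know whether $u_\varphi(\tau)$ has a
limit as $\tau\to\infty$, and the decay \eqref{eq:decay} is proved only for small
$|\varphi|$ and $\tau\le c/|\varphi|$. The convergence \eqref{eq:conv} is obtained
without a rate. Exactly at the threshold we reach only times of order $h^{-2/5}$,
since the undamped mode resonates with a second group of particles. Finally, we
have run no simulations. The collapse of $D_0(1+M/h)$ onto $u_\varphi$, and the
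change of sign in \eqref{eq:offdiag}, are predictions that existing Vlasov codes
could test.

\appendix

\section{Orbit estimates}
\label{app:orbit}

We prove Lemma~\ref{lem:orbit}. Put $\delta=Q-\alpha$ and
$\Lambda_u=L\int_I|u|\le L^{3/2}\|u\|_I\le A$. For a function $\gamma$ with
$\gamma(s)=0$, set $[\gamma]=L^{1/2}\|\gamma'\|_I$, so that
$\sup_I|\gamma|\le[\gamma]$. We use the implication
\begin{equation}
|\gamma'(r)|\le\beta(r)+\int_s^r|u||\gamma|
\quad\Longrightarrow\quad
[\gamma]\le(1+Ae^A)\,L^{1/2}\|\beta\|_I .
\label{eq:gronwall}
\end{equation}
Indeed, $|\gamma(r)|\le L^{1/2}\|\beta\|_I+L\int_s^r|u||\gamma|$. Gronwall's
inequality gives $\sup|\gamma|\le e^AL^{1/2}\|\beta\|_I$, and substitution in the
hypothesis gives \eqref{eq:gronwall}.

Along the free orbit,
\begin{equation}
F_u(r,\alpha)=-\partial_r\Im(e^{iq}b_u),\qquad
\partial_qF_u(r,\alpha)=-\partial_r\Re(e^{iq}b_u).
\label{eq:primitive}
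\end{equation}
Hence $|\delta'|\le|b_u|+\int_s^r|u||\delta|$. By \eqref{eq:gronwall},
$[\delta]\le Cw_u$, and then $|\delta'(t)|\le|b_u(t,v)|+Cw_u/L$. With
\eqref{eq:planch}, this proves the first and third bounds in
\eqref{eq:orbitbounds}.

Let $\gamma$ be the derivative of $\delta$ with respect to the field $u$, in a
direction $k$. It solves $\gamma''=\partial_qF_u(r,Q)\gamma+F_k(r,Q)$ with zero
data. Applying \eqref{eq:gronwall} with $\beta=|b_k|+[\delta]\int_I|k|$ gives
\[
[\gamma]\le C(w_k+\Lambda_kw_u).
\]
The derivative of $S_u$ in the direction $k$ is
$ie^{i\alpha}\big[(e^{i\delta}-1)\gamma+\gamma-\delta^{(1)}_k\big]$, evaluated at
time $t$. Taylor's formula gives
\[
\gamma(t)-\delta^{(1)}_k(t)=\int_s^t(t-r)\Big[\partial_qF_u(r,\alpha)\gamma
+\partial_qF_k(r,\alpha)\delta+O\big(|u\,\delta\,\gamma|+|k|\delta^2\big)\Big]\dd r .
\]
Integrate the first two terms by parts, using \eqref{eq:primitive}. There are no
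boundary terms, and the results are bounded by $2w_u[\gamma]$ and $2w_k[\delta]$.
The remainder is $O(\Lambda_u[\delta][\gamma]+\Lambda_k[\delta]^2)$. The
derivative of $S_u$ is thus bounded by $C(w_uw_k+\Lambda_kw_u^2)$.

We integrate this bound along the segment from $\tilde u$ to $u$. Since $w_u$ is
a seminorm in $u$,
\[
|S_u-S_{\tilde u}|\le C\big[(w_u+w_{\tilde u})\,w_{u-\tilde u}
+\Lambda_{u-\tilde u}(w_u+w_{\tilde u})^2\big].
\]
The case $\tilde u=0$ is $|S_u|\le Cw_u^2$. By \eqref{eq:planch} and the
Cauchy--Schwarz inequality,
\[
\int\sup_q|S_u-S_{\tilde u}|\,\dd v\le
CL^2\big(\|u\|_I+\|\tilde u\|_I\big)\|u-\tilde u\|_I .
\]
To get \eqref{eq:lip}, insert this in \eqref{eq:N} through
$F_uS_u-F_{\tilde u}S_{\tilde u}=F_{u-\tilde u}S_u+F_{\tilde u}(S_u-S_{\tilde u})$,
and use $\int_0^t|u|\le t^{1/2}\|u\|_{[0,t]}$.

\section{The resonant layer}
\label{app:balance}

We prove Lemma~\ref{lem:balance}. Let $\Psi$ be smooth, even and compactly
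supported, with $0\le\Psi\le1$ and $\Psi(0)=1$. Set
$\Psi_\rho(v)=\Psi(v/\rho)$ and
$m_\rho=\int\Psi_\rho\ave{e^{iq}\theta}\dd v$. Solving \eqref{eq:theta} along
orbits from time $s_0$ and using area preservation, we obtain
\begin{equation}
m_\rho(\tau)=\int\ave{\Psi_\rho(V(\tau))\,e^{iQ(\tau)}\theta(s_0,q,v)}\dd v
-\int_{s_0}^\tau\dd s\int\ave{\Psi_\rho(V(\tau))\,e^{iQ(\tau)}F_u(s,q)}\dd v .
\label{eq:mrho}
\end{equation}
The orbits start from $(q,v)$ at time $s_0$ in the first term, and at time $s$ in
the second.

For $\rho\ge\int_0^T|u|$, the difference $\Psi_\rho(V)-\Psi_\rho(v)$ is supported
in $|v|\le C\rho$ and bounded by $C|V-v|/\rho$. By \eqref{eq:orbitbounds}, its
$L^2$ norm is $O(\rho^{-1})$ and its $L^1$ norm is $O(\rho^{-1/2})$. We may
therefore replace $\Psi_\rho(V)$ by $\Psi_\rho(v)$ in \eqref{eq:mrho}, with an
error that vanishes uniformly as $\rho\to\infty$.

Let $\hat\Psi(x)=\int\Psi(v)e^{ivx}\dd v$, so that $\int_0^\infty\hat\Psi=\pi$.
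With the splitting \eqref{eq:split}, the second term of \eqref{eq:mrho},
including its sign, becomes
\[
\frac i2\int_0^{\rho(\tau-s_0)}u(\tau-x/\rho)\,\hat\Psi(x)\,\dd x
+N^{s_0}_{\Psi_\rho}[u](\tau)
\ \longrightarrow\ \frac{i\pi}2u(\tau)+N^{s_0}[u](\tau).
\]
Here $N^{s_0}$ is \eqref{eq:N} with lower limit $s_0$, and the convergence is
pointwise and bounded for $\tau>s_0$. Taking $s_0=0$ shows that $m_\rho\to m$
pointwise and boundedly on $(0,T]$.

\emph{Part (a).} For general $s_0$, write
$e^{iQ}=e^{i\alpha}+(e^{iQ}-e^{i\alpha})$ in the first term of \eqref{eq:mrho}.
The part with $e^{i\alpha}$ is a Fourier transform in $v$. It converges in
$L^2(I)$ to a function of norm at most $\sqrt{2\pi}\,\|\theta(s_0)\|$. The other
part converges boundedly. By \eqref{eq:orbitbounds} and \eqref{eq:planch}, its
limit is at most $CL\|u\|_I\|\theta(s_0)\|$ pointwise, and so at most
$C\|\theta(s_0)\|$ in $L^2(I)$. Comparing the two expressions for $\lim m_\rho$
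gives
\[
\big\|N[u]-N^{s_0}[u]\big\|_I\le C\|\theta(s_0)\| .
\]
Finally, $\|N^{s_0}[u]\|_I\le CL^3\|u\|_I^3$ by \eqref{eq:cubic} with a shifted
time origin.

\emph{Part (b).} The function $\theta+v$ is constant along the orbits of $u$, and
$J$ is constant along those of $u_*$. Therefore
$(\partial_\tau+v\partial_q+F_u\partial_v)\vartheta=-F_\zeta\,\partial_vJ$.
Multiplying by $\Psi_\rho\vartheta$ and integrating, we get
\[
\frac12\frac{\dd}{\dd\tau}\int\Psi_\rho\ave{\vartheta^2}\dd v
=\Im\Big[\bar\zeta\int\Psi_\rho\ave{e^{iq}\vartheta\,\partial_vJ}\dd v\Big]
+O(\rho^{-1}).
\]
Now $\vartheta\,\partial_vJ=\theta+(v-J)+(\partial_vJ-1)\vartheta$. The first
term contributes $m_\rho$ to the integral. The second is odd in $v$ and
contributes nothing. The third contributes at most
$\|\partial_vJ-1\|\,\|\vartheta\|$ in modulus. Integrating in time and letting
$\rho\to\infty$ gives \eqref{eq:balance}.

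\section{The quartic coefficient}
\label{app:quartic}

We prove Proposition~\ref{prop:quartic}. For $\tau\le1$, Theorem~\ref{th:cross}(a)
and \eqref{eq:cubic} give $u_\varphi-e^{i\varphi}=O(\tau^4)$. Then \eqref{eq:lip}
gives $N[u_\varphi]=N[e^{i\varphi}]+O(\tau^8)$, uniformly in $\varphi$. A shift of
$q$ shows that $N[e^{i\varphi}]=e^{i\varphi}N[1]$. It remains to show that
\begin{equation}
N[1](\tau)=-\frac{i\pi}{384}\tau^4+o(\tau^4).
\label{eq:N1}
\end{equation}

Rescaling an orbit of duration $L$ to the interval $[0,1]$, we have
\[
N[1](\tau)=\int_0^\tau\frac{\dd L}{L}\int\ave{\sin q\;S_\lambda}\dd v,
\qquad\lambda=L^2,
\]
where $S_\lambda$ belongs to the constant field $\lambda$ on $[0,1]$. Put
$\alpha_r=q+vr$. The orbit is
$Q=\alpha+\lambda\delta_1+\lambda^2\delta_2+O(\lambda^3)$, with
\[
\delta_1(r)=-\int_0^r(r-r')\sin\alpha_{r'}\,\dd r',\qquad
\delta_2(1)=-\int_0^1(1-r)\cos\alpha_r\;\delta_1(r)\,\dd r .
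\]
Since $|S_\lambda|\le C\lambda^2w_1^2$, dominated convergence gives, as
$\lambda\to0$,
\[
\lambda^{-2}\int\ave{\sin q\;S_\lambda}\dd v\ \longrightarrow\
n=\int\ave{\sin q\;e^{i\alpha_1}\Big(i\delta_2(1)-\frac12\delta_1(1)^2\Big)}\dd v .
\]
The real part of the integrand is odd under $(q,v)\to(-q,-v)$, so $\Re n=0$. The
imaginary part is
\begin{multline*}
\Im n=\int\dd v\iint_{0<r'<r<1}\dd r\,\dd r'\,(1-r)
\Big[(r-r')\ave{\sin\alpha_0\cos\alpha_1\cos\alpha_r\sin\alpha_{r'}}\\
-(1-r')\ave{\sin\alpha_0\sin\alpha_1\sin\alpha_r\sin\alpha_{r'}}\Big].
\end{multline*}
Each of the two averages equals $\frac18\cos[v(1-r-r')]$ plus multiples of
$\cos[v(1+r-r')]$ and $\cos[v(1-r+r')]$.

The outer integral converges absolutely. We may thus insert a Gaussian cutoff in
$v$, integrate over $v$ first, and then remove the cutoff. The last two cosines do
not contribute: $1+r-r'$ never vanishes on the triangle, and $1-r+r'$ vanishes
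only at a corner. The first cosine gives $2\pi$ times a Dirac mass on $r'=1-r$.
Hence
\[
\Im n=\frac{2\pi}8\int_{1/2}^1(1-r)(r-1)\,\dd r=-\frac\pi{96}.
\]
Therefore $N[1](\tau)=\int_0^\tau L^3[n+o(1)]\,\dd L$, which is \eqref{eq:N1}.
Substitution in \eqref{eq:cross} gives \eqref{eq:quartic}.

\end{document}
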